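# Spontaneous Polarization and Quantized Hall Response of Kondo Singlets in a Spin-Orbit-Coupled Lattice Gas

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study the Harper-Kondo model of alkaline-earth atoms at finite density and large but finite exchange coupling, on lattices of arbitrary size. For every rational flux and every Hofstadter gap, we prove that the Kondo singlets in a polarized background form a gapped many-body state with quantized charge and spin Hall conductances. We then prove that the polarization can arise spontaneously. For rational fluxes close to, but different from, $2\pi p_0/q_0$, and at a filling fixed by the flux, the time-reversal-invariant Hamiltonian has exactly two ground states. They are ferromagnetic Chern insulators with Chern numbers $\pm q_0$, and their gap is bounded below independently of the lattice size. No Zeeman field or direct coupling between the localized spins is needed.

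## I. Introduction

At strong antiferromagnetic coupling, each mobile fermion of a Kondo lattice binds a localized spin into a singlet. The unscreened spins then move like the electrons of a Hubbard model with infinite repulsion [1]. Ferromagnetism is established for a single mobile fermion [2], but exact statements at finite density in two dimensions are scarce. Alkaline-earth atoms realize the model through the exchange between their two clock states [3], and laser-assisted tunneling can add a flux of opposite sign for the two spin states [4].

Jiang *et al.* [5] combined these ingredients. They placed one singlet on a four-site plaquette with polarized spins and derived, to second order in the tunneling, a Harper Hamiltonian whose flux follows the polarization. They interpreted the resulting cyclotron orbit as a quantum spin Hall effect of the singlet, and found that flipping one background spin destroys the orbit. This leaves open whether the singlets carry a quantized Hall current in an extended system, and whether the polarized background can be the ground state.

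Related Hall phases have been found in Kondo lattices with classical spins [6], in slave-boson theory [7], and by variational Monte Carlo calculations for spin 1/2 [8]. The mechanism closest to ours is that of Neupert *et al.* [9], who considered a Hubbard model with two exactly flat bands of opposite Chern number. They showed that its two polarized states are ground states and that one spin flip costs a finite energy. For multiple flips and nonzero bandwidth they relied on exact diagonalization. The magnon gap of such states is analyzed in Ref. [10]. Rigorous ferromagnetism is known for exactly flat topological bands [11,12], and for nearly flat bands in specially constructed SU(2)-symmetric models [13]. The gap of a weakly interacting band insulator is also known to be stable [14,15].

Here we answer both questions for the Hamiltonian of Ref. [5], keeping quantum spins, nearest-neighbor tunneling and all orders in the inverse coupling. To our knowledge, this is the first proof of a spontaneous quantum Hall phase in a Kondo lattice of quantum spins. An intermediate step proves the scenario of Ref. [9] for a Hubbard model with nearest-neighbor hopping, without projecting onto a band.

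## II. Model

Each site $x=(m,n)$ of an $L\times L$ torus carries a localized spin-1/2 $\mathbf S_x$ (an $e$ atom). Mobile $g$ atoms are created by $c^\dagger_{x\sigma}$ and have density $n_x$ and spin $\mathbf s_x$. With $\hbar=1$, the Harper-Kondo Hamiltonian is

$$
H=T+V\sum_x \mathbf s_x\cdot\mathbf S_x,\qquad T=\sum_{\sigma,x,y}h_\sigma(x,y)\,c^\dagger_{x\sigma}c_{y\sigma},\tag{1}
$$

where $V,K,J>0$ and

$$
h_\uparrow=\overline{h_\downarrow}=-K(\tau_1+\tau_1^\dagger)-J(\tau_2+\tau_2^\dagger),
$$

$$
\tau_1|m,n\rangle=e^{-i\Phi n}|m+1,n\rangle,\qquad \tau_2|m,n\rangle=|m,n+1\rangle .
$$

We take $\Phi/2\pi$ rational with denominator $q$, and $L$ a multiple of $2q$. The gauge of Ref. [5], where $\Phi=\pi/2$, differs from ours by local rotations of both spins about $z$. The Hamiltonian conserves the $g$-atom number $N$ and the total spin component $S^z$, and it commutes with time reversal $\Theta$.

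To define the Hall response, we insert boundary twists $\theta_\sigma=(\theta_{\sigma1},\theta_{\sigma2})$ in $h_\sigma$. Let $\mathcal C_{\sigma\sigma'}$ be the Chern number of a nondegenerate many-body state over $(\theta_{\sigma1},\theta_{\sigma'2})$. The twist-averaged Kubo conductances for particle number and spin are [16]

$$
\sigma^{c}_{H}=\frac1{2\pi}\sum_{\sigma\sigma'}\mathcal C_{\sigma\sigma'},\qquad
\sigma^{s}_{H}=\frac1{4\pi}\sum_{\sigma'}(\mathcal C_{\uparrow\sigma'}-\mathcal C_{\downarrow\sigma'}).
$$

In the following two results, $V_0$ and $\gamma>0$ depend on $K$, $J$, the flux and the filling. They do not depend on $L$ or $V$.

**Result 1 (quantization).** *Choose any gap of $h_\uparrow$ on the infinite lattice. Let $\rho$ be the number of states per site below it, and $\mathcal C$ their Chern number. For $V\ge V_0$ and all twists, each of the two sectors*

$$
N=(1-\rho)L^2,\qquad S^z=\pm\rho L^2/2
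$$

*has a unique ground state $\Psi_\pm$, with a gap of at least $\gamma$ within the sector. The only Chern number of $\Psi_+$ that can be nonzero is $\mathcal C_{\downarrow\downarrow}=\mathcal C$. For $\Psi_-$ it is $\mathcal C_{\uparrow\uparrow}=-\mathcal C$. Hence*

$$
\sigma_H^c=\pm\frac{\mathcal C}{2\pi},\qquad \sigma_H^s=-\frac{\mathcal C}{4\pi}.\tag{2}
$$

**Result 2 (spontaneous polarization).** *Let $\Phi_0=2\pi p_0/q_0$ in lowest terms, with $\Phi_0=0$, $q_0=1$ allowed. There is $\delta_0>0$ such that the following holds for every rational flux with $0<\delta\equiv|\Phi-\Phi_0|<\delta_0$. The operator $h_\uparrow$ has a gap with*

$$
\rho=\frac{q_0\delta}{2\pi},\qquad|\mathcal C|=q_0 .
$$

*For $V\ge V_0$, zero twist and $L$ a multiple of $2qq_0$, the states $\Psi_\pm$ span the entire ground space of $H$ at $N=(1-\rho)L^2$. All other levels, whatever their $S^z$, lie at least $\gamma$ higher. With a suitable chemical potential the same holds over all $N$.*

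Result 2 covers all rational points of an open dense set of fluxes. In both results the density of singlets is $1-\rho-O(1/V)$.

## III. Polarization of the unscreened moments

The on-site operator $D_x=\mathbf s_x\cdot\mathbf S_x+\frac34n_x$ vanishes on three low-energy states. These are the unscreened moments $|{\Uparrow}\rangle$ and $|{\Downarrow}\rangle$, which contain no $g$ atom, and the singlet

$$
|s\rangle=(c^\dagger_\uparrow|{\Downarrow}\rangle-c^\dagger_\downarrow|{\Uparrow}\rangle)/\sqrt2 .
$$

Let $\pi_x$ project onto these states, and put $\pi_{xy}=\pi_x\pi_y$. The three triplets have $D_x=1$ and the two doubly occupied states have $D_x=3/2$, so $D_x\ge1-\pi_x$.

Four of the eight states have even $n_x$ and four have odd $n_x$. We may therefore identify them with the Fock space of three fermions $a_{x\uparrow},a_{x\downarrow},b_x$. We take the singlet as the vacuum and set

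$$
a^\dagger_{x\uparrow}|s\rangle=(-1)^{m+n}|{\Uparrow}\rangle,\qquad a^\dagger_{x\downarrow}|s\rangle=(-1)^{m+n}|{\Downarrow}\rangle .
$$

The other five states are assigned in any way that respects parity.

Between low-energy states, $c_{x\uparrow}$ acts as $(-1)^{m+n}a^\dagger_{x\downarrow}/\sqrt2$ and $c_{x\downarrow}$ acts as $-(-1)^{m+n}a^\dagger_{x\uparrow}/\sqrt2$. Each bond term of $T$, compressed by $\pi_{xy}$, thus equals the compressed hopping of $a_\sigma$ with matrix $k_\sigma=h_{\bar\sigma}^{\mathsf T}/2$, where $\bar\sigma$ is the opposite spin. At zero twist $k_\sigma=h_\sigma/2$. This is the correspondence of Ref. [1], and it suggests the auxiliary Hamiltonian

$$
H_A=\sum_\sigma a_\sigma^\dagger(k_\sigma-\mu_\sigma)a_\sigma+U\sum_x n^a_{x\uparrow}n^a_{x\downarrow}+JN_b-E_0,\tag{3}
$$

with $n^a_{x\sigma}=a_{x\sigma}^\dagger a_{x\sigma}$ and $N_b=\sum_x b_x^\dagger b_x$.

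Below, $C$ denotes positive constants independent of $L$, $V$ and the twists. We call a family of even operators $Y_x$ *quasi-local of size* $O(\eta)$ if, for every $l$, it obeys $\|Y_x\|\le C_l\eta$ and each $Y_x$ lies within $C_l\eta(1+r)^{-l}$ of an even operator supported in the ball of radius $r$ about $x$, for all $r$.

A nonnegative Hamiltonian $H'$, whose kernel has projector $P_0$, will be called *rigid* if

$$
1-P_0\le CH',\qquad \sum_xY_x^\dagger Y_x\le CH'.\tag{4}
$$

The second inequality must hold for every quasi-local family of size $O(1)$ with $Y_xP_0=0$. Its constant may depend on the family only through the $C_l$. We show in this section that $H_A$ is rigid.

Appendix C supplies a basic estimate. Let $\Omega$ be a Slater determinant whose one-body projector $\mathcal P$ has an exponentially decaying kernel. Let $A_{yj}$ run over its annihilators $(\mathcal P\mathbf a)^\dagger_y$ and $((1-\mathcal P)\mathbf a)_y$, where $\mathbf a=(a_\uparrow,a_\downarrow,b)$. If $Y_x$ is quasi-local of size $O(1)$ and $Y_x\Omega=0$, then

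$$
Y_x^\dagger Y_x\le C\sum_{y,j}(1+|x-y|)^{-6}A_{yj}^\dagger A_{yj}.\tag{5}
$$

For Result 1, set $U=0$, put $\mu_\uparrow$ in the chosen gap of $k_\uparrow$, and put $\mu_\downarrow$ below the spectrum. Choose $E_0$ so that the ground energy vanishes. The ground state $\Omega_\uparrow$ fills the $\uparrow$ states below the gap, and its projector decays exponentially by the Combes-Thomas estimate [17]. The sum $\sum A^\dagger_{yj}A_{yj}$ counts excitations and is at most $CH_A$. Summing Eq. (5) over $x$ then proves rigidity for all twists.

The rest of this section concerns Result 2, for which $\mu_\uparrow$ and $\mu_\downarrow$ must be equal. Until Eq. (10), constants are also independent of $\delta$. Appendix A proves two one-body facts, uniformly in $L$.

**(i)** The lowest $\rho L^2$ eigenvalues of $k_\uparrow$ lie in an interval of width $w$, with $w=O(\delta^l)$ for every $l$. Above them is a gap of at least $\Delta=\delta/C$. We call these states the band and denote its projector by $P_\uparrow=\overline{P_\downarrow}$.

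**(ii)** Let $R$ be the multiple of $q_0$ nearest to $\delta^{-1/2}$, and let $(R_1,R_2)$ be $(R,R+1)$ or $(R+1,R)$. Consider the vectors $\rho^{-1/2}P_\uparrow|y\rangle$ for $y=x,\ x+R_1e_1,\ x+R_2e_2$. After rephasing, their Gram matrix converges as $\delta\to0$, uniformly in $x$, to a positive definite matrix $\Gamma$ for which $\Gamma_{12}\Gamma_{23}\Gamma_{31}$ is not real.

Magnetic translations by one site commute with $\tau_1$ and $\tau_2$. Every function of $k_\sigma$ therefore has a constant diagonal, and the modulus of its kernel depends only on $x-y$. In particular $P_\sigma(x,x)=\rho$. Define

$$
p_{x\sigma}=\rho^{-1/2}(P_\sigma a_\sigma)_x,\qquad d_{x\sigma}=a_{x\sigma}-\sqrt\rho\,p_{x\sigma},\qquad \nu_{x\sigma}=p^\dagger_{x\sigma}p_{x\sigma},
$$

$$
G_x=\nu_{x\uparrow}+\nu_{x\downarrow}-1,\qquad \mathcal G=\sum_xG_x^2,\qquad N_d=\sum_{x,\sigma}d^\dagger_{x\sigma}d_{x\sigma}.
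$$

The $\nu_{x\sigma}$ are projectors, although those of equal spin at different sites need not commute. The operator $N_d$ counts fermions outside the band.

*Repulsion.* Let $\bar\varepsilon$ be the mean band energy and $B_\sigma=P_\sigma(k_\sigma-\bar\varepsilon)$, so that $B_\sigma(x,x)=0$. Take

$$
U=\Delta,\qquad \mu_\uparrow=\mu_\downarrow=\bar\varepsilon+\frac{\rho\Delta}{14},\qquad E_0=-\frac{\rho^2\Delta L^2}{14}.
$$

Then $H_A$ annihilates the two states $\Omega_\sigma$ in which the spin-$\sigma$ band is full and all other modes are empty. The band part of Eq. (3), including the constant, is

$$
\sum_\sigma a^\dagger_\sigma B_\sigma a_\sigma+\frac{\rho^2\Delta}{14}\sum_x\left(G_x^2-2\nu_{x\uparrow}\nu_{x\downarrow}\right).
$$

At each site, $\rho\,p_\downarrow p_\uparrow=a_\downarrow a_\uparrow-a_\downarrow d_\uparrow+\sqrt\rho\,p_\uparrow d_\downarrow$. It follows that

$$
\rho^2\sum_x\nu_{x\uparrow}\nu_{x\downarrow}\le3\sum_xn^a_{x\uparrow}n^a_{x\downarrow}+3N_d .
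$$

A fermion outside the band costs at least $13\Delta/14$. Therefore

$$
H_A\ge\frac\Delta2N_d+JN_b+\frac{\rho^2\Delta}{14}\,\mathcal G+\sum_\sigma a^\dagger_\sigma B_\sigma a_\sigma .\tag{6}
$$

*Stiffness.* The operator $\mathcal G$ involves only the total density in the band. Because the two spins see opposite fluxes, it also controls each spin separately. Appendix B deduces from (ii) that, for small $\delta$ and any two sites $i,j$ of one of these triangles,

$$
(\nu_{i\sigma}-\nu_{j\sigma})^2\le C\,(G_1^2+G_2^2+G_3^2).\tag{7}
$$

For a normalized state $\Psi$, put

$$
\ell_\sigma(v)^2=\sum_x\|(\nu_{x\sigma}-\nu_{x+v,\sigma})\Psi\|^2 .
$$

The function $\ell_\sigma$ is even and subadditive in $v$. Equation (7) bounds it at $Re_i$ and $(R+1)e_i$, and hence at their difference $e_i$. Consequently

$$
\ell_\sigma(v)\le C|v|\,\langle\mathcal G\rangle^{1/2}\qquad\text{for all }v.\tag{8}
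$$

*Dispersion.* We next bound the last term of Eq. (6) by a small multiple of $\mathcal G$. Fix the spin and drop its index. Let $\beta^2=B^2(x,x)\le w^2$. If $\beta=0$ then $B=0$, so assume $\beta>0$. Write

$$
a^\dagger Ba=\sqrt\rho\sum_xX_x,\qquad X_x=p_x^\dagger(Ba)_x .
$$

Since $B(x,x)=0$, the modes $p_x$ and $(Ba)_x/\beta$ are orthonormal. Thus $X_x/\beta$ is a partial isometry, and $X_x=\beta^{-2}X_xX_x^\dagger X_x$ gives

$$
|\langle X_x\rangle|\le\beta^{-1}\|X_x\Psi\|\,\|X_x^\dagger\Psi\| .
$$

Using $B(x,x)=0$ again, we have

$$
X_x=\sqrt\rho\sum_yB(x,y)\,p_x^\dagger(p_y-o_{yx}p_x),\qquad o_{yx}=P(y,x)/\rho .
$$

The mode $p_y-o_{yx}p_x$ is orthogonal to $p_x$ and has squared norm $1-|o_{yx}|^2$. Also, $(\nu_x-\nu_y)^2$ equals $1-|o_{yx}|^2$ times the projector onto single occupation of these two modes. Hence both $p_x^\dagger(p_y-o_{yx}p_x)$ and its adjoint map $\Psi$ to a vector of norm at most $\|(\nu_x-\nu_y)\Psi\|$.

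Let $B_v=|B(x,x+v)|$. The Cauchy-Schwarz and triangle inequalities, with Eq. (8), yield

$$
|\langle a^\dagger Ba\rangle|\le C\beta^{-1}\Big(\sum_v|v|B_v\Big)^2\langle\mathcal G\rangle .
$$

We have $B_v\le\beta$. Writing $B$ as a contour integral around the band, the Combes-Thomas estimate also gives $B_v\le Ce^{-\delta|v|/C}$. Combining these bounds with exponents $3/4$ and $1/4$ gives $\sum_v|v|B_v\le C\beta^{3/4}\delta^{-3}$, so

$$
\pm a^\dagger Ba\le Cw^{1/2}\delta^{-6}\,\mathcal G.\tag{9}
$$

By (i), this coefficient is negligible against $\rho^2\Delta\ge\delta^3/C$ when $\delta<\delta_0$. We now fix such a $\delta$ and obtain

$$
N_d+N_b+\mathcal G\le CH_A.\tag{10}
$$

*Gap.* The left side of Eq. (10) conserves $N_d$, $N_b$ and the band population of each spin, so we may fix these numbers. It is at least 1 if $N_d+N_b>0$. If both bands are empty or both are full, then $\mathcal G=L^2$. Apart from $\Omega_\uparrow$ and $\Omega_\downarrow$, only sectors with a partly filled band remain. We treat them by the Fourier argument behind Nash's inequality [18].

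For the partly filled band, $\sum_x\nu_x$ has a fixed value $t$ with $0<t<L^2$. Replacing $\nu_x$ by $1-\nu_x$ if necessary, assume $t\le L^2/2$. For lattice momenta $Q$, let

$$
F(Q)=\Big\|\sum_xe^{iQ\cdot x}\nu_x\Psi\Big\|^2 .
$$

Parseval's identity gives $\sum_QF(Q)=L^2t$. The operator inside the norm is a one-body operator of one-particle norm at most $1/\rho$, acting on $\rho t$ particles or holes. Thus $F(Q)\le t^2$, and $Q=0$ carries at most half of the total weight.

Put $Q_0^2=\pi^2/(8t)$. At most $2Q_0^2L^2/\pi^2=L^2/(4t)$ nonzero momenta satisfy $|Q|_\infty\le Q_0$, so they carry at most a quarter of the weight. The remaining momenta obey $4\sum_i\sin^2(Q_i/2)\ge1/(2t)$. Therefore

$$
\ell(e_1)^2+\ell(e_2)^2=\frac1{L^2}\sum_Q F(Q)\sum_i4\sin^2\frac{Q_i}2\ \ge\ \frac18 .\tag{11}
$$

This bound is independent of the number of flipped spins. With Eqs. (8) and (10), it proves the first inequality of Eq. (4), where $P_0$ projects onto the span of $\Omega_\uparrow$ and $\Omega_\downarrow$. Increasing $U$ preserves this conclusion, which establishes the Hubbard ferromagnet mentioned in Sec. I for every $U\ge\Delta$.

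*Local operators.* Suppose $Y_xP_0=0$, and insert $1=\nu_{x\uparrow}+\nu_{x\downarrow}-G_x$ to the right of $Y_x$. The last term is controlled by $\|G_x\Psi\|$. For $\|Y_x\nu_{x\sigma}\Psi\|^2$ we use Eq. (5) with $\Omega=\Omega_\sigma$. The annihilators $d$ and $b$ commute with $\nu_{x\sigma}$. The others satisfy

$$
\|p^\dagger_{y\sigma}\nu_{x\sigma}\Psi\|\le\|(\nu_{x\sigma}-\nu_{y\sigma})\Psi\|,
$$

$$
\|p_{y\bar\sigma}\nu_{x\sigma}\Psi\|\le\|G_x\Psi\|+\|(\nu_{x\bar\sigma}-\nu_{y\bar\sigma})\Psi\| .
$$

We sum over $x$, using Eq. (8) and $\sum_v|v|^2(1+|v|)^{-6}<\infty$. This gives $\sum_xY_x^\dagger Y_x\le C(N_d+N_b+\mathcal G)$. By Eq. (10), $H_A$ is rigid.

## IV. Collective Hall response of the Kondo singlets

We now return to finite $V$ and treat both results together. The conserved numbers $M_{\uparrow,\downarrow}=(L^2-N)/2\pm S^z$ are sums of on-site terms that equal $n^a_{x\sigma}$ on the low-energy states. In every sector, $H$ differs by a constant from

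$$
\mathcal H=V\sum_xD_x+T-\sum_\sigma\mu_\sigma M_\sigma-E_0 .
$$

When $\mu_\uparrow=\mu_\downarrow$, the added terms amount to a chemical potential and a constant.

Let $T_{xy}$ be the bond terms of $T$, and define

$$
T'=\sum_{\langle xy\rangle}\big[(1-\pi_{xy})T_{xy}\pi_{xy}+\mathrm{h.c.}\big],\qquad
\mathcal S=\frac1V\sum_{\langle xy\rangle}\Big[\frac{1-\pi_{xy}}{D_x+D_y}T_{xy}\pi_{xy}-\mathrm{h.c.}\Big].
$$

Since $[\mathcal S,V\sum_xD_x]=-T'$, one Schrieffer-Wolff step gives the exact identity

$$
e^{\mathcal S}\mathcal He^{-\mathcal S}=H_0+W,\qquad H_0=\mathcal H-T',
$$

$$
W=\int_0^1du\;e^{u\mathcal S}\,[\mathcal S,\,T-(1-u)T']\,e^{-u\mathcal S}.\tag{12}
$$

Assigning each bond of $T$ and $T'$ to one of its ends, we write $W=\sum_xW_x$. Each $W_x$ is self-adjoint and conserves $N$ and $S^z$. At zero twist it commutes with $\Theta$.

We use the fermionic Lieb-Robinson bounds and local approximations of Ref. [19] in two forms:

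- For an even interaction that decays exponentially, a local even operator evolved for time $t$ can be approximated within radius $r$ up to a relative error $Ce^{C|t|-r/C}$. On-site terms, here $VD_x$, do not enter the constants.
- For an even, possibly time-dependent interaction that decays faster than every power, evolution over a bounded time preserves quasi-locality and size.

In particular, the $W_x$ have size $O(1/V)$ and exponential tails.

We first show that $H_0$ is rigid. For a set of sites $X$, let $I_X=\prod_{x\in X}(2\pi_x-1)$. These unitaries preserve supports and fix the states $\Omega_\sigma$. Hence every $I_XH_AI_X$ satisfies Eq. (4) with the same $P_0$ and constants. So does their average $\bar H_A$ over all $X$.

The difference $H_0-V\sum_xD_x-\bar H_A$ is a sum of bounded bond and site terms. Each commutes with the corresponding projector $\pi_{xy}$ or $\pi_x$ and vanishes on its range, by the correspondence in Sec. III. It follows that

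$$
H_0P_0=0,\qquad H_0\ge\bar H_A+(V-C)\sum_x(1-\pi_x).\tag{13}
$$

Thus $H_0$ is rigid for large $V$, with constants independent of $V$. Let $\gamma_0$ be the resulting lower bound on its gap.

To include $W$, we use quasi-adiabatic continuation [20] and a relative bound, following the strategy developed for frustration-free systems [21]. Put $H_s=H_0+sW$. Suppose that, up to some $s\le1$, its lowest $\operatorname{rank}P_0$ levels stay at least $\gamma_0/2$ below the rest.

Choose a real even Schwartz function $\omega$ of integral 1 whose Fourier transform is supported in $(-\gamma_0/2,\gamma_0/2)$. Define

$$
\mathcal F_s(O)=\int dt\,\omega(t)\,e^{itH_s}Oe^{-itH_s},\qquad
\Xi_s=\int dt\,\omega(t)\int_0^tdu\,e^{iuH_s}We^{-iuH_s},
$$

and let $\partial_s\mathcal U_s=i\Xi_s\mathcal U_s$ with $\mathcal U_0=1$. The identity $i[H_s,\Xi_s]=\mathcal F_s(W)-W$ gives

$$
\mathcal U_s^\dagger H_s\mathcal U_s=H_0+\sum_xZ_x,\qquad
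Z_x=\int_0^sds'\,\mathcal U_{s'}^\dagger\mathcal F_{s'}(W_x)\,\mathcal U_{s'} .\tag{14}
$$

The map $\mathcal F_s$ removes all matrix elements across the gap. The low-energy projector of $\mathcal U_s^\dagger H_s\mathcal U_s$ is therefore constant in $s$, and each $Z_x$ commutes with $P_0$. By the first Lieb-Robinson bound, $\mathcal F_s(W_x)$ and the terms of $\Xi_s$ are quasi-local of size $O(1/V)$. By the second, so are the $Z_x$.

Moreover, $Z_xP_0=z_xP_0$ for a real number $z_x$. This is immediate for Result 1, where $P_0$ has rank one. For Result 2, $\mathcal F_s(W_x)$ and $i\Xi_s$ commute with $S^z$, and also with $\Theta$ because $\omega$ is real and even. Hence $Z_x$ commutes with both. Conservation of $S^z$ makes $Z_x$ diagonal on $\Omega_\uparrow,\Omega_\downarrow$. Time reversal preserves the kernel of $H_0$ and reverses $S^z$, so it exchanges these states up to phases. The two diagonal entries are therefore equal.

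Now put $Y_x=(V|Z_x-z_x|)^{1/2}$. Positive operators obey $\|O^{1/4}-O'^{1/4}\|\le\|O-O'\|^{1/4}$ [22]. Apply this to the squares of $V(Z_x-z_x)$ and of its self-adjoint local approximants. It shows that the $Y_x$ are quasi-local of size $O(1)$. They annihilate $P_0$, and $\pm(Z_x-z_x)\le Y_x^2/V$. Rigidity of $H_0$ then gives

$$
\Big(1-\frac CV\Big)H_0\ \le\ \mathcal U_s^\dagger H_s\mathcal U_s-\sum_xz_x\ \le\ \Big(1+\frac CV\Big)H_0 .\tag{15}
$$

For $V\ge4C$, the gap is thus at least $3\gamma_0/4$, which exceeds the assumed $\gamma_0/2$. By continuity, Eq. (15) holds up to $s=1$.

The ground states of $\mathcal H$ are therefore exactly the images of the kernel of $H_A$ under $e^{-\mathcal S}\mathcal U_1$. This unitary conserves $N$ and $S^z$, which proves the spectral statements of both results. The sector with negative $S^z$ in Result 1 follows by time reversal. Using $\Omega_\uparrow$ as a trial state gives $V\sum_x\langle D_x\rangle\le CL^2$, and hence the stated singlet density.

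It remains to compute the Chern numbers. The projector onto $\Psi_+$ is continuous in the twists and in $V\ge V_0$, so they do not depend on $V$. At fixed $L$, the unitary $e^{-\mathcal S}\mathcal U_1$ tends to 1 as $V\to\infty$, uniformly in the twists. The Chern numbers are thus those of the Slater determinant $\Omega_\uparrow$.

This state depends on the twists only through $k_\uparrow=h_\downarrow^{\mathsf T}/2$, which is $h_\uparrow/2$ at twist $-\theta_\downarrow$. Reversing both twist angles preserves orientation. Hence $\mathcal C_{\downarrow\downarrow}=\mathcal C$ [16], and the other entries vanish. Time reversal gives the values for $\Psi_-$ and completes the proof of Eq. (2).

## V. Experimental considerations

The sector of Result 1 is selected by preparing all $e$ atoms with spin up and all $g$ atoms with spin down. At the flux $\pi/2$ of Ref. [5], one $g$ atom per four sites corresponds to $\rho=3/4$ and $|\mathcal C|=1$. The Chern matrix then has a distinctive feature. Almost half of the $g$ atoms in $\Psi_+$ have spin up, because they are bound in singlets, but a force acting only on that spin produces no Hall current.

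Result 2 applies at small flux with $|\mathcal C|=1$, and on either side of $\pi/2$ with $|\mathcal C|=4$. Its degeneracy and gap survive the addition of sufficiently weak finite-range terms that each conserve $N$ and $S^z$ and commute with $\Theta$. After conjugation by $e^{\mathcal S}$, such terms simply join the $W_x$. Examples are scalar disorder and antiferromagnetic superexchange between $e$ atoms.

The proof concerns zero temperature and gives no useful numerical values for $V_0$, $\gamma$ or $\delta_0$. It therefore does not establish that present experiments reach this regime. At exactly $\Phi=\pi/2$ we have proved quantization in the polarized sector, but not spontaneous polarization.

## VI. Conclusion

The cyclotron motion of one Kondo singlet on a plaquette extends to a gapped Hall phase of the full lattice, with conductances that receive no corrections in $1/V$. On an open dense set of fluxes, at every rational point and the corresponding filling, the model polarizes its own background at large coupling. The two ground states have opposite charge Hall conductances and the same spin Hall conductance. Whether spontaneous polarization also occurs at low singlet density, or at moderate coupling, remains open.

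## Appendix A: Lowest Landau level near a rational flux

Narrow Landau levels near a rational flux are known from the semiclassical analysis of Harper's equation [23]. We derive the properties used in Sec. III for $h_\uparrow=2k_\uparrow$. By complex conjugation we may take $\Phi=\Phi_0+\delta$.

A Fourier transform in $m$ decomposes $h_\uparrow$ into $L$ operators on a ring,

$$
(h_\kappa\psi)_n=-J(\psi_{n+1}+\psi_{n-1})-2K\cos(\Phi_0n+\vartheta_n)\psi_n,\qquad\vartheta_n=\kappa+\delta n .
$$

On $\mathbb C^{q_0}$, let $\mathsf u=\operatorname{diag}(e^{-i\Phi_0n})$, let $\mathsf v$ be the cyclic shift, and put

$$
\mathsf h(\vartheta,\eta)=-K\mathsf ue^{-i\vartheta}-J\mathsf ve^{-i\eta}+\mathrm{h.c.}
$$

By the Perron-Frobenius theorem, $\mathsf h(\vartheta,0)$ has a simple lowest eigenvalue $E(\vartheta)$ and a positive normalized eigenvector $\varphi_\vartheta$, both smooth and periodic. The Chambers relation [24] reads

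$$
\det[\mathsf h(\vartheta,\eta)-E]=\mathcal D(E)-2K^{q_0}\cos q_0\vartheta-2J^{q_0}\cos q_0\eta ,
$$

where the polynomial $\mathcal D$ has negative derivative at a simple lowest root of the determinant. Hence $E(\vartheta)$ attains its minimum $E_*$ exactly at the multiples of $2\pi/q_0$. Near the origin, the lowest eigenvalue of $\mathsf h$ is $E_*+\alpha_1\vartheta^2+\alpha_2\eta^2+\cdots$ with $\alpha_1,\alpha_2>0$.

Divide the ring where $\vartheta_n$ passes an odd multiple of $\pi/q_0$. This gives $\rho L$ segments, each containing one minimum. After an integer shift of $n$, the phase in a segment is $\Phi_0n+\sqrt\delta\,\xi_n$ modulo $2\pi$, where $\xi_n=\sqrt\delta\,(n-n_0)$ and $n_0$ is real.

Write $\psi_n=F_{n\bmod q_0}(\xi_n)$ for a $\mathbb C^{q_0}$-valued function $F$. Then $h_\kappa$ acts on $F$ as

$$
\hat{\mathsf h}=\mathsf h(\sqrt\delta\,\xi,\sqrt\delta\,\hat p),\qquad\hat p=-i\partial_\xi .
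$$

This operator is the same for all segments and all $\kappa$.

*Trial states.* Expand $\hat{\mathsf h}$ in $\sqrt\delta$ and apply degenerate perturbation theory to the vectors $\varphi_0f(\xi)$. The first order vanishes. The second gives

$$
h_{\rm osc}=\alpha_1\xi^2+\alpha_2\hat p^2+\text{const},
$$

where the constant comes from operator ordering. Let $\lambda_0<\lambda_1$ be its two lowest levels and $f_0$ its Gaussian ground state.

The level $\lambda_0$ is simple. All expansion coefficients, and the reduced resolvent of $h_{\rm osc}$, preserve polynomials times $f_0$. The perturbation equations can therefore be solved to any finite order. For every $l$ we obtain

$$
F=\varphi_0f_0+O(\sqrt\delta),\qquad E^{(l)}=E_*+\delta\lambda_0+o(\delta),\qquad(\hat{\mathsf h}-E^{(l)})F=O(\delta^l)
$$

in every Schwartz seminorm.

Sample $F$ on the middle half of each segment and normalize. The truncation error is exponentially small. We obtain $\rho L$ orthonormal trial vectors whose residuals have norm $O(\delta^l)$ and disjoint supports. Thus $h_\kappa$ has at least $\rho L$ eigenvalues within $O(\delta^l)$ of $E^{(l)}$.

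*Absence of other low levels.* The numbers $\chi_n=\varphi_{\vartheta_n}(n)$ are bounded above and below by positive constants. They satisfy $(h_\kappa\chi)_n=[E(\vartheta_n)+O(\delta)]\chi_n$. Substituting $\psi_n=\chi_n\zeta_n$ gives

$$
\langle\psi,(h_\kappa-E_*)\psi\rangle=J\sum_n\chi_n\chi_{n+1}|\zeta_{n+1}-\zeta_n|^2+\sum_n[E(\vartheta_n)-E_*+O(\delta)]\,|\psi_n|^2 .\tag{A1}
$$

Dropping the gradient terms between segments lowers the operator and decouples the segments.

Consider any sequence of segments with $\delta\to0$, and normalized eigenvectors with eigenvalues $E_*+\delta\lambda$, where $\lambda$ is bounded above. Equation (A1) bounds $\lambda$ below and gives

$$
\sum_n|\zeta_{n+1}-\zeta_n|^2\le C\delta,\qquad\sum_n\xi_n^2|\zeta_n|^2\le C .
$$

The linear interpolations of $\delta^{-1/4}\zeta_n$, as functions of $\xi$, have bounded $H^1$ norm on the segment and bounded second moment. Along a subsequence they converge in $L^2(\mathbb R)$ to a nonzero function $\zeta$, and $\lambda$ converges too.

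For smooth $f$ of compact support, two orders of perturbation theory give a compactly supported $F=\varphi_0f+O(\sqrt\delta)$ with

$$
(\hat{\mathsf h}-E_*)F=\delta\,\varphi_0h_{\rm osc}f+O(\delta^{3/2}).
$$

Pairing this with the eigenvectors gives $\langle\zeta,(h_{\rm osc}-\lambda)f\rangle=0$ in the limit. Thus $\zeta$ is an oscillator eigenfunction. Inner products pass to the limit up to a common factor, so orthogonal eigenvectors have orthogonal limits. The second eigenvalue of every segment is consequently at least $E_*+\delta[\lambda_1-o(1)]$.

This proves (i). The estimates are uniform in $L$, so the gap is also a gap on the infinite lattice. It persists at nearby fluxes, with $q_0\delta/2\pi$ states per site below it. The Středa formula [25] then gives $|\mathcal C|=2\pi|d\rho/d\Phi|=q_0$.

*Overlaps.* Put $O_1=1$, $O_2=\tau_1^{R_1}$ and $O_3=\tau_2^{R_2}$. Up to phases, the vectors $O_j|x\rangle$ are the three sites in (ii). By magnetic translation invariance, their Gram matrix after projection is

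$$
\rho^{-1}\langle x|O_i^\dagger P_\uparrow O_j|x\rangle=\frac{\operatorname{Tr}(P_\uparrow O_jO_i^\dagger)}{\operatorname{Tr}P_\uparrow}.
$$

The residuals are small compared with the gap, so $P_\uparrow$ differs by $o(1)$ in norm from the projector onto the trial vectors, which has the same rank. The Gram matrix therefore converges to the transpose of that of

$$
\varphi_0\otimes f_0,\qquad \mathsf u^{-R_1}\varphi_0\otimes e^{i\xi}f_0,\qquad \mathsf v^{-R_2}\varphi_0\otimes e^{i\hat p}f_0 .
$$

The second factors are three distinct coherent states. They are linearly independent, and their cyclic product of overlaps is a positive multiple of $e^{\pm i/2}$.

Since $\mathsf u^R=\mathsf v^R=1$, the first factors contribute $|\langle\mathsf u\rangle|^2$ or $|\langle\mathsf v\rangle|^2$, with expectations taken in $\varphi_0$. For $q_0=1$ both equal 1. For $q_0\ge2$, positivity of $\varphi_0$ gives $\langle\mathsf v\rangle>0$. The constant vector has energy $-2J$ and is not an eigenvector, so

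$$
E_*=-2K\operatorname{Re}\langle\mathsf u\rangle-2J\langle\mathsf v\rangle<-2J .
$$

This forces $\operatorname{Re}\langle\mathsf u\rangle>0$ and proves (ii).

## Appendix B: Three-site problem

Take three unit vectors with a positive definite Gram matrix $\Gamma$ for which $g=\Gamma_{12}\Gamma_{23}\Gamma_{31}$ is not real. They define three spin-up modes, and their complex conjugates define three spin-down modes. We determine the common kernel of $G_1,G_2,G_3$ in the Fock space of these six modes.

Let $\Lambda^j$ be the $j$-particle space of the spin-up modes, and $\nu_i$ their occupation projectors. A state with $j$ up and $j'$ down fermions corresponds to a linear map $M:\Lambda^{j'}\to\Lambda^j$. The operators $\nu_{i\uparrow}$ and $\nu_{i\downarrow}$ act as $M\mapsto\nu_iM$ and $M\mapsto M\nu_i$. The kernel condition is

$$
\nu_iM=M(1-\nu_i),\qquad i=1,2,3.\tag{B1}
$$

On $\Lambda^1$, the $\nu_i$ project onto three independent, pairwise nonorthogonal vectors. They act irreducibly, and $\operatorname{tr}\nu_1\nu_2\nu_3=g$. On $\Lambda^2$, the $1-\nu_i$ project onto three one-hole states with Gram matrix $\overline\Gamma$. They also act irreducibly, and the trace of their product is $\bar g$. The spaces $\Lambda^0$ and $\Lambda^3$ are one-dimensional.

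By Schur's lemma, a nonzero solution of Eq. (B1) is invertible. Comparing the ranks of the projectors gives $j+j'=3$. The cases $(1,2)$ and $(2,1)$ would require $g=\bar g$, which is excluded. The kernel is therefore spanned by the two fully polarized states.

These two states remain in the kernel when $\Gamma$ varies, and the spectrum of $\sum_iG_i^2$ is continuous in $\Gamma$. Its third eigenvalue is thus bounded away from zero near each limiting matrix in (ii). The operator $\nu_{i\sigma}-\nu_{j\sigma}$ has norm at most 1 and annihilates both polarized states. Equation (7) follows.

## Appendix C: Operators that annihilate a Slater determinant

To prove Eq. (5) we use the doubling idea of Ref. [14]. Add a copy $\tilde{\mathbf a}$ of the fermions, in the Slater determinant $\tilde\Omega$ with projector $1-\mathcal P$. The modes

$$
\mathbf f=\mathcal P\mathbf a+(1-\mathcal P)\tilde{\mathbf a},\qquad \mathbf f'=(1-\mathcal P)\mathbf a+\mathcal P\tilde{\mathbf a}
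$$

are canonical. In $\Omega\otimes\tilde\Omega$, every $\mathbf f$ mode is full and every $\mathbf f'$ mode is empty. The change of modes is generated in unit time by $\frac\pi2(\mathbf a-\tilde{\mathbf a})^\dagger(1-\mathcal P)(\mathbf a-\tilde{\mathbf a})$, which decays exponentially. Hence $Y_x$ is also quasi-local in the new modes.

Let $Y^{(r)}$ be its approximant in the ball of radius $r$, and let $\Pi_r$ project onto the above product state in that ball. Since $Y_x\Omega=0$,

$$
\|Y^{(r)}\Pi_r\|=\|Y^{(r)}\,\Omega\otimes\tilde\Omega\|\le\|Y^{(r)}-Y_x\| .
$$

Thus $Y^{(r)}(1-\Pi_r)$ also approximates $Y_x$ faster than every power of $r$. Taking successive differences gives $Y_x=\sum_{r\ge0}\hat Y_r$, where $\hat Y_r\Pi_r=0$ and $\|\hat Y_r\|\le C(1+r)^{-7}$. The Cauchy-Schwarz inequality yields

$$
Y_x^\dagger Y_x\le C\sum_r(1+r)^{-7}(1-\Pi_r)\le C\sum_{y,j}(1+|x-y|)^{-6}\big(f_{yj}f_{yj}^\dagger+f'^{\,\dagger}_{yj}f'_{yj}\big).
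$$

On states $\Psi\otimes\tilde\Omega$, the operator $\mathbf f^\dagger$ acts as $(\mathcal P\mathbf a)^\dagger$ and $\mathbf f'$ acts as $(1-\mathcal P)\mathbf a$. Taking expectations in these states gives Eq. (5).
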